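\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\supp}{{\rm supp}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Gc}{\mathscr{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof of equidistribution for meromorphic maps with dominant topological degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinh, Nguy\^en and Truong proved that the isolated and the repelling periodic points of a meromorphic map with dominant topological degree on a compact K\"ahler manifold equidistribute towards the equilibrium measure. We give a short proof based on classical properties of Lelong numbers, with no densities of currents and no slicing by discs. We also recover their theorem on the exceptional set for backward orbits.
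\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37F80, 32U25, 32H50

\noindent
{\bf Keywords:} meromorphic map, periodic point, equidistribution, inverse branch, Lelong number.

\section{Introduction} \label{section_intro}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k\geq 1$ with $\int_X\omega^k=1$, and let $f$ be a dominant meromorphic self-map of $X$. In $X\times X$, we write $\Gamma_n$ for the closure of the graph of $f^n$, $\Delta$ for the diagonal and $\pi_1,\pi_2$ for the two projections. With $\omega_i:=\pi_i^*\omega$, the {\it dynamical degrees} of $f$ are
$$d_p:=\lim_{n\to\infty}\Big(\int_{\Gamma_n}\omega_1^{k-p}\wedge\omega_2^p\Big)^{1/n},\qquad 0\leq p\leq k,$$
see \cite{DS04}. The last one is the topological degree $d_t$. Our standing hypothesis is that it is {\it dominant}: $d_t>d_p$ for all $p<k$.

The measures $d_t^{-n}(f^n)^*\omega^k$ then converge to a probability measure $\mu$, the {\it equilibrium measure}, which vanishes on proper analytic subsets and satisfies $f^*\mu=d_t\mu$, see \cite{DS06a,Guedj}. Nothing else about $\mu$ will be assumed.

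A point $a$ is an {\it isolated periodic point} of period $n$ if $(a,a)$ is an isolated point of $\Gamma_n\cap\Delta$; its multiplicity is that of this intersection. It is {\it repelling} if its orbit avoids the indeterminacy set $I$ of $f$ and all eigenvalues of $Df^n(a)$ have modulus $>1$. Let $P_n$ and $RP_n\subset P_n$ be the corresponding sets. Our main purpose is to give a simple proof of the following result \cite[Theorem 1.1]{DNT}.

\begin{theorem}[Dinh--Nguy\^en--Truong] \label{th_periodic}
Let $f$ and $\mu$ be as above and let $Q_n$ be any sets with $RP_n\cap\supp(\mu)\subset Q_n\subset P_n$. Then, counting points with or without multiplicity, we have
$$\lim_{n\to\infty}\ {1\over d_t^n}\sum_{a\in Q_n}\delta_a=\mu .$$
In particular, $\# Q_n=d_t^n+o(d_t^n)$.
\end{theorem}

This extends theorems of Lyubich on $\P^1$ \cite{Lyubich} and of Briend--Duval on $\P^k$ \cite{BD99}. One has to bound $\#P_n$ from above and to produce enough repelling points. We simplify both parts.

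The difficulty in the upper bound is that $\Gamma_n\cap\Delta$ may have components of positive dimension. It is overcome in \cite{DNT} with the Dinh--Sibony theory of densities of currents \cite{DS18}, see also Vu \cite{Vu19}. On projective manifolds, Li \cite{Li} recently obtained by intersection theory a general estimate which gives here $\#P_n=O(d_t^n)$, but the theorem requires the constant $1$. We get this constant by a subtraction. Take a positive current $\alpha$ with logarithmic poles along $\Delta$ in the class of $A(\omega_1+\omega_2)$, where $A$ is large. On a fiber $\{x\}\times X$, the pole absorbs one unit of the total Monge--Amp\`ere mass $A^k$. The graph $\Gamma_n$ carries a total mass of about $A^kd_t^n$. Since it is almost vertical, about $(A^k-1)d_t^n$ is spent away from $\Delta$, which leaves at most $d_t^n+o(d_t^n)$ for the periodic points. The underlying inequality, Proposition \ref{prop_bezout}, is a simple instance of Demailly's method for self-intersection inequalities \cite{Demailly92}. Mass concentration along the diagonal appears in \cite{DP}, and loss of mass is related to densities in \cite{Vu21}.

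Repelling points are found as fixed points of contracting inverse branches, an idea which \cite{DNT} attributes to Buff. Following Lyubich \cite{Lyubich} and Briend--Duval \cite{BD01}, one builds these branches step by step and discards those which meet the critical values. In \cite{DNT}, as in \cite{DS03} and in the more recent works \cite{BB,DDK}, this is done on discs, and the Sibony--Wong extension theorem is used to pass to balls. In the meromorphic case this requires the construction and the slicing of a rather involved obstruction current. We work directly on balls and shrink them slightly at each step. A branch which meets the critical values then costs a definite amount of mass, by Lelong's inequality. The count is independent of the radius, so the objection raised in \cite{DNT} to Guedj's earlier argument \cite[Lemma 3.3]{Guedj} does not apply to it. An unpublished construction on balls by Briend and Duval is mentioned in \cite{Dinh}; we have not seen it. A different route to lower bounds, through the symbolic coding of hyperbolic measures, was recently given by Luo--Zhou \cite{LZ}. Their criterion takes the sharp upper bound as a hypothesis.

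The same branches give the second theorem of \cite{DNT}. For $S\subset X$, put $f(S):=\pi_2(\pi_1^{-1}(S)\cap\Gamma_1)$ and $f^{-1}(S):=\pi_1(\pi_2^{-1}(S)\cap\Gamma_1)$, and let $f^{-n}$ be the $n$-th iterate of the latter operation. Let $I'$ be the analytic set of points $a$ for which $f^{-1}(a)$ is infinite. Denote by $X^*$ the complement of the union of the sets $I\cup I'$, $f(I\cup I')$, $f(f(I\cup I')),\ldots$; it is written $X\setminus(I_\infty\cup I'_\infty)$ in \cite{DNT}. We have $f^{-1}(X^*)\subset X^*$. For $a\in X^*$, applying $n$ times the operator $d_t^{-1}f^*$ to $\delta_a$ gives the probability measure $\mu_n^a=d_t^{-n}(f^n)^*\delta_a$. It is carried by $f^{-n}(a)$ and gives mass at least $d_t^{-n}$ to each point of this set.

\begin{theorem}[Dinh--Nguy\^en--Truong] \label{th_preimages}
There is a proper analytic subset $\Ec$ of $X$, possibly empty, such that a point $a\in X^*$ satisfies $\mu_n^a\to\mu$ exactly when $a\notin\Ec$.
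\end{theorem}

Section \ref{section_currents} lists the classical facts that we use and contains the intersection inequality. Inverse branches are constructed in Section \ref{section_branches}. Theorem \ref{th_preimages} is proved in Section \ref{section_preimages} and Theorem \ref{th_periodic} in Section \ref{section_periodic}. From Section \ref{section_preimages}, only Proposition \ref{prop_generic} is needed for Theorem \ref{th_periodic}.


\section{Meromorphic maps and Lelong numbers} \label{section_currents}

In this section we fix the notation, state three standard results of pluripotential theory and deduce an inequality of B\'ezout type. The letter $C$ stands for positive constants which depend only on $X,\omega,f$ and on choices made once and for all.

Put $\Omega:=\omega_1+\omega_2$. The hypothesis on $f$ provides a number $0<\theta<1$ such that
\begin{equation} \label{eq_degrees}
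\int_{\Gamma_n}\omega_2^k=d_t^n \qquad\text{and}\qquad \int_{\Gamma_n}\omega_1^j\wedge\omega_2^{k-j}\leq C\theta^nd_t^n\quad\text{for } 1\leq j\leq k.
\end{equation}

Fix a non-empty proper analytic set $\Sigma\supset I\cup I'\cup f(I)$ such that $f$ is an unramified holomorphic covering of degree $d_t$ from $f^{-1}(X\setminus\Sigma)$ onto $X\setminus\Sigma$. Define
$$V_0:=\varnothing,\qquad V_{n+1}:=\Sigma\cup f(V_n),\qquad V_\infty:=\bigcup_{n\geq 0}V_n .$$
The $V_n$ form an increasing sequence of proper analytic sets, and $f^{-1}(X\setminus V_{n+1})\subset X\setminus V_n$. Hence $f^n$ is an unramified covering of degree $d_t^n$ over $X\setminus V_n$. The set $X\setminus V_\infty$ is contained in $X^*$, is stable under $f^{-1}$, and has full measure for both $\mu$ and $\omega^k$.

We use the normalizations $\ddc={i\over\pi}\partial\dbar$ and $\beta:={1\over2}\ddc|z|^2$ on $\C^k$.

\medskip\noindent
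{\bf (A) Lelong's inequality} \cite[Ch.~III, \S\S5--6]{DemaillyBook}. If $S$ is a positive closed $(1,1)$-current on an open subset of $\C^k$, then
$$\nu(S,z,r):=r^{2-2k}\int_{B(z,r)}S\wedge\beta^{k-1}$$
is a non-decreasing function of $r$. It is at least $1$ if near $z$ we have $S=\ddc w$ with $w\leq\log|\cdot-z|+O(1)$.

\medskip\noindent
{\bf (B) Logarithmic poles} \cite[Lemma 2.1]{DP}. Let $Y$ be a proper analytic subset of a compact K\"ahler manifold. There is a quasi-p.s.h. function, smooth outside $Y$, which is locally equal to $\log|h|+O(1)$, where $h=(h_1,\ldots,h_N)$ generates the ideal of $Y$. It is obtained by gluing the functions $|h|^2$ with cut-off functions.

\medskip\noindent
{\bf (C) Mass at an isolated pole} \cite[Ch.~III, \S4 and \S7]{DemaillyBook}. Near a point $p$ of a complex manifold, let $Z$ be an analytic set of pure dimension $k$, let $h$ be a holomorphic map to $\C^k$ with $Z\cap h^{-1}(0)=\{p\}$, and let $w=\log|h|+O(1)$ be p.s.h. and smooth outside $h^{-1}(0)$. If smooth p.s.h. functions $w_m$ decrease to $w$, the measures $(\ddc w_m)^k\wedge[Z]$ converge weakly near $p$, and the mass of the limit at $p$ is the local degree of $h|_Z$ at $p$. (Demailly's comparison theorem reduces the last assertion to $w=\log|h|$, for which it follows from $(\ddc\log|z|)^k=\delta_0$.)

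\medskip

Let $u$ be the function on $X\times X$ given by (B) for $Y=\Delta$, and choose $A>0$ such that $\alpha:=A\Omega+\ddc u\geq0$. Outside $\Delta$, the form $\alpha^k$ is smooth and positive.

\begin{proposition} \label{prop_bezout}
Let $Z\subset X\times X$ be an irreducible analytic set of dimension $k$, and let $N(Z)$ be the number of isolated points of $Z\cap\Delta$ counted with multiplicity. Then
$$N(Z)+\int_{Z\setminus\Delta}\alpha^k\leq A^k\int_Z\Omega^k,$$
and equality holds when $Z\cap\Delta$ is finite.
\end{proposition}

\proof
Let $\chi$ be a smooth convex function on $\R$ which is constant for $t\leq-1$ and equal to $t$ for $t\geq1$. The smooth functions $u_m:=\chi(u+m)-m$ decrease to $u$, and
$$\alpha_m:=A\Omega+\ddc u_m=\chi'\alpha+(1-\chi')A\Omega+\chi''\,du\wedge d^cu\geq0,$$
where $\chi',\chi''$ are evaluated at $u+m$. By Stokes' theorem, each of the positive measures $\alpha_m^k\wedge[Z]$ has mass $A^k\int_Z\Omega^k$.

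Let $W$ be the complement in $X\times X$ of the positive dimensional components of $Z\cap\Delta$. On a compact set disjoint from $\Delta$, we have $\alpha_m=\alpha$ for large $m$. Near an isolated point of $Z\cap\Delta$, we apply (C) to local potentials of $\alpha_m$ and $\alpha$, with $h(x,y)=x-y$ in local coordinates; the local degree of $h|_Z$ is the intersection multiplicity. So our measures converge on $W$ to a measure of mass $N(Z)+\int_{Z\setminus\Delta}\alpha^k$. The mass cannot increase in a weak limit, and it is preserved when $W=X\times X$.
\endproof


\section{Construction of inverse branches on balls} \label{section_branches}

We show here that a ball which stays away from $V_l$, with $l$ large, has almost the maximal number of inverse branches of every order, and that most of them contract strongly.

Since $X$ is compact, we can choose for each $a\in X$ a chart centered at $a$, with image the unit ball $\B$ of $\C^k$, in which $C^{-1}\beta\leq\omega\leq C\beta$ with $C$ independent of $a$. A {\it ball} $B=B(a,r)$, $r\leq1$, is always taken in this chart, and $tB:=B(a,tr)$. The norm of the differential of a map $B\to X$ refers to the Euclidean metric on $B$ and to $\omega$ on $X$.

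The set $\Gc_n(B)$ of {\it inverse branches of order $n$} on $B$ is defined by induction. The only element of $\Gc_0(B)$ is the inclusion $B\to X$. Each $g\in\Gc_n(B)$ with $g(B)\cap\Sigma=\varnothing$ has $d_t$ holomorphic lifts through the covering $f$, and $\Gc_{n+1}(B)$ consists of all these lifts.

For $g\in\Gc_n(B)$, the sets $f^j(g(B))$ with $0\leq j<n$ avoid $I$, and $f^n\circ g$ is the identity. By uniqueness of lifts, two distinct branches of the same order do not agree at any point. In particular, they restrict to distinct branches on a smaller ball. The sequence $d_t^{-n}\#\Gc_n(B)$ is non-increasing, and we call its limit $m(B)$. A branch $g\in\Gc_n(B)$ is said to be {\it good} if $\|Dg\|\leq\theta^{n/3}$ on ${1\over2}B$.

\begin{proposition} \label{prop_branches}
{\rm (i)} For every $\epsilon>0$, there is an integer $l(\epsilon)$ such that $m(B)\geq1-\epsilon$ for each ball $B$ of radius at most $1/2$ with $2B\cap V_{l(\epsilon)}=\varnothing$.

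{\rm (ii)} For every ball $B$, all but $o(d_t^n)$ elements of $\Gc_n(B)$ are good.
\end{proposition}

Both assertions come from a single estimate. Let $v$ be the function on $X$ given by (B) for $Y=\Sigma$, and choose $A'>0$ such that $T:=A'\omega+\ddc v\geq\omega$.

\begin{lemma} \label{lemma_mass}
For every ball $B=B(a,r)$ and every $n\geq1$, we have
$$\sum_{g\in\Gc_n(B)}\nu(g^*T,a,r)\leq C\theta^nd_t^n,$$
where $C$ does not depend on $a$, $r$ or $n$.
\end{lemma}

\proof
Take a desingularization of $\Gamma_n$ which is an isomorphism over the regular part, and let $\tau_1,\tau_2$ be its two maps to $X$. The currents $\tau_1^*T=A'\tau_1^*\omega+\ddc(v\circ\tau_1)$ and $T_n:=(\tau_2)_*\tau_1^*T$ are positive and closed. By Stokes' theorem and \eqref{eq_degrees},
$$\int_XT_n\wedge\omega^{k-1}=A'\int_{\Gamma_n}\omega_1\wedge\omega_2^{k-1}\leq C\theta^nd_t^n .$$
The sets $\{(g(z),z):z\in B\}$, for $g\in\Gc_n(B)$, are disjoint open subsets of the regular part of $\Gamma_n$. Hence $\sum_g g^*T\leq T_n$ on $B$. Finally, (A) gives $\nu(T_n,a,r)\leq\nu(T_n,a,1)\leq C\theta^nd_t^n$.
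\endproof

The next lemma is the usual small energy estimate. We include its proof, which is the rescaling argument known from the theory of harmonic maps \cite{Schoen}.

\begin{lemma} \label{lemma_energy}
Every holomorphic map $h:\B\to X$ satisfies
$$\min\Big(1,\ \sup_{{1\over2}\B}\|Dh\|\Big)^2\leq C\,\nu(h^*\omega,0,1).$$
\end{lemma}

\proof
We may assume that $h$ is not constant. Let $M>0$ be the maximum of $({3\over4}-|z|)\|Dh(z)\|$ for $|z|\leq{3\over4}$. Let $z_0$ be a point where it is attained and put $s:={3\over4}-|z_0|$. Then $\|Dh(z_0)\|=M/s$, and $\|Dh\|\leq2M/s$ on $B(z_0,s/2)$.

Put $\rho:=\eta s/\max(1,M)$ with $0<\eta\leq{1\over4}$. The image of $B(z_0,\rho)$ lies within distance $2\eta$ of $h(z_0)$. So, for a suitable $\eta$ independent of $h$, it is contained in the chart centered at $h(z_0)$. In this chart the partial derivatives of $h$ are holomorphic functions. The mean value inequality and (A) give
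$$\eta^2\min(1,M)^2=\rho^2\|Dh(z_0)\|^2\leq C\nu(h^*\omega,z_0,\rho)\leq C\nu(h^*\omega,z_0,1/4).$$
To conclude, note that $\nu(h^*\omega,z_0,1/4)\leq4^{2k-2}\nu(h^*\omega,0,1)$ and that $\|Dh\|\leq4M$ on ${1\over2}\B$.
\endproof

\noindent
{\bf End of the proof of Proposition \ref{prop_branches}.} Write $B=B(a,r)$.

(i) Suppose that $2B\cap V_l=\varnothing$ with $l\geq1$. For $n\geq l$, put
$$r_n:=(1+1/n)r,\qquad B_n:=B(a,r_n),\qquad N_n:=\#\Gc_n(B_n).$$
Since $B_l$ avoids $V_l$, we have $N_l=d_t^l$.

Consider $g\in\Gc_n(B_n)$ such that $g(z)\in\Sigma$ for some $z\in B_{n+1}$. Then $v\circ g\leq\log|\cdot-z|+O(1)$ near $z$. The ball of center $z$ and radius $r_n-r_{n+1}$ lies in $B_n$, so (A) yields
$$\nu(g^*T,a,r_n)\geq\Big({r_n-r_{n+1}\over r_n}\Big)^{2k-2}=(n+1)^{4-4k}.$$
By Lemma \ref{lemma_mass}, there are at most $C(n+1)^{4k-4}\theta^nd_t^n$ such branches. Each of the others has $d_t$ lifts on $B_{n+1}$. Therefore
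$$d_t^{-n-1}N_{n+1}\geq d_t^{-n}N_n-C(n+1)^{4k-4}\theta^n.$$
As $B\subset B_n$ for all $n$, we obtain $m(B)\geq1-C\sum_{n\geq l}(n+1)^{4k-4}\theta^n$. This bound does not involve $B$ and tends to $1$ as $l\to\infty$.

(ii) If $g\in\Gc_n(B)$ is not good, Lemma \ref{lemma_energy} applied to $z\mapsto g(rz)$ gives
$$r^2\theta^{2n/3}\leq C\nu(g^*\omega,a,r)\leq C\nu(g^*T,a,r).$$
By Lemma \ref{lemma_mass}, this happens for at most $Cr^{-2}\theta^{n/3}d_t^n$ branches.
\hfill $\square$


\section{Backward orbits and the exceptional set} \label{section_preimages}

We now turn to the distribution of preimages. For $a\in X^*$, define
$$e(a):=\sup_\varphi\ \limsup_{n\to\infty}|\langle\mu_n^a-\mu,\varphi\rangle|,$$
where $\varphi$ runs over the smooth functions from $X$ to $[-1,1]$. Then $0\leq e\leq2$, and $e(a)=0$ if and only if $\mu_n^a\to\mu$.

\begin{proposition} \label{prop_generic}
For every $\epsilon>0$, we have $e\leq2\epsilon$ on $X^*\setminus V_{l(\epsilon)}$. In particular, $\mu_n^a\to\mu$ for all $a\notin V_\infty$.
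\end{proposition}

\proof
Fix $\varphi$. We first prove convergence almost everywhere, by the Sobolev space argument of \cite{DS06b}. On $X\setminus V_n$, consider the smooth function $\varphi_n:=d_t^{-n}\sum_g\varphi\circ g$, where $g$ runs over the $d_t^n$ local inverses of $f^n$. The Cauchy--Schwarz inequality and \eqref{eq_degrees} give
$$\int_{X\setminus V_n}\|\nabla\varphi_n\|^2\,\omega^k\leq C\|\nabla\varphi\|_\infty^2\,d_t^{-n}\int_{\Gamma_n}\omega_1\wedge\omega_2^{k-1}=O(\theta^n).$$
The closed set $V_n$ has zero $(2k-1)$-dimensional Hausdorff measure, so $\varphi_n\in W^{1,2}(X)$. By Poincar\'e's inequality, $\sum_n\|\varphi_n-c_n\|_{L^2}^2<\infty$, where
$$c_n:=\int_X\varphi_n\,\omega^k=\langle d_t^{-n}(f^n)^*\omega^k,\varphi\rangle\to\langle\mu,\varphi\rangle.$$
Hence $\langle\mu_n^b,\varphi\rangle=\varphi_n(b)\to\langle\mu,\varphi\rangle$ for Lebesgue almost every $b\notin V_\infty$.

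Given $a\in X^*\setminus V_{l(\epsilon)}$, take a ball $B$ centered at $a$ with $2B\cap V_{l(\epsilon)}=\varnothing$, and such a point $b$ in ${1\over2}B$. Each good branch $g$ of order $n$ contributes $d_t^{-n}\delta_{g(a)}$ to $\mu_n^a$ and $d_t^{-n}\delta_{g(b)}$ to $\mu_n^b$, and the distance from $g(a)$ to $g(b)$ is at most $\theta^{n/3}$. By Proposition \ref{prop_branches}, the rest of either measure has mass at most $\epsilon+o(1)$. Thus $|\langle\mu_n^a-\mu_n^b,\varphi\rangle|\leq2\epsilon+o(1)$, and the result follows.
\endproof

The remainder of this section serves only for Theorem \ref{th_preimages}. As in \cite[Section 4]{DNT}, we use a decreasing chain of analytic sets. The counting of backward orbits done there is replaced by a maximum principle for $e$.

\begin{lemma} \label{lemma_chain}
For each analytic set $Y\subset X$, there are an analytic set $Y'\subset Y$ and an integer $q$ such that the following properties of a point $a\in X^*$ are equivalent: {\rm (1)} $a\in Y'$; {\rm (2)} $f^{-j}(a)\subset Y$ for $0\leq j\leq q$; {\rm (3)} $f^{-j}(a)\subset Y$ for all $j\geq0$.
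\end{lemma}

\proof
By the Chevalley--Remmert theorem, a holomorphic map between compact complex spaces sends constructible sets to constructible sets. So if $Z\subset X$ is analytic, the set $D:=\pi_2(\Gamma_1\setminus\pi_1^{-1}(Z))$ of points with a preimage outside $Z$ is constructible, and $Z^\flat:=\overline{X\setminus D}$ is analytic. Near each preimage of a point of $X^*$, the map $f$ is holomorphic and finite, hence open. Thus $D\cap X^*$ lies in the interior of $D$. In other words, a point $a\in X^*$ belongs to $Z^\flat$ if and only if $f^{-1}(a)\subset Z$.

Put $Y_0:=Y$ and $Y_{n+1}:=Y_n\cap Y_n^\flat$. By induction, $a\in X^*$ belongs to $Y_n$ if and only if $f^{-j}(a)\subset Y$ for $0\leq j\leq n$. This decreasing sequence of analytic sets is constant from some index $q$ on, and we take $Y':=Y_q$.
\endproof

Let $E$ be the set of $a\in X^*$ such that $\bigcup_{j\geq0}f^{-j}(a)$ is contained in a proper analytic subset of $X$. Clearly $f^{-1}(E)\subset E$. Since $\mu$ vanishes on proper analytic subsets, $e=2$ on $E$. Let $\Ec$ be the smallest analytic set containing $E$.

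\begin{lemma} \label{lemma_exceptional}
We have $\Ec\neq X$, $\Ec\cap X^*=E$ and $f^{-1}(X^*\setminus E)\subset X^*\setminus E$.
\end{lemma}

\proof
By Proposition \ref{prop_generic}, $E$ is contained in $Y:=V_{l(1/2)}$. As $f^{-1}(E)\subset E$, Lemma \ref{lemma_chain} gives $E=Y'\cap X^*$. So $\Ec\subset Y'$, which proves the first two assertions.

Each irreducible component $Z$ of $\Ec$ meets $E$, so it is not contained in $I$. The set $f[Z]:=\overline{f(Z\setminus I)}$ is then analytic and irreducible, of dimension at most $\dim Z$. Every point of $E$ has a preimage in $E$. Hence the sets $f[Z]$ cover $\Ec$, and each component $Z$ lies in $f[Z']$ for some component $Z'$.

We check by descending induction on $p$ that $Z\mapsto f[Z]$ permutes the components of dimension $p$. Let $\dim Z=p$. If $\dim Z'>p$, then $f[Z']$ would be a component strictly containing $Z$. So $\dim Z'=p$ and $Z=f[Z']$. As there are finitely many components, we do get a permutation. Consequently $f(\Ec\setminus I)\subset\Ec$, which implies the last assertion.
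\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_preimages}.}
It remains to show that $e=0$ on $X^*\setminus E$. Suppose that the supremum $M$ of $e$ on this set is positive. By Proposition \ref{prop_generic}, $e\leq M/2$ outside $Y:=V_{l(M/4)}$. Let $q$ be given by Lemma \ref{lemma_chain} for $Y$.

If $a\in X^*\setminus E$, there is $j\leq q$ such that some point of $f^{-j}(a)$ is outside $Y$. By Lemma \ref{lemma_exceptional}, $e\leq M$ at all points of $f^{-j}(a)$. The identity $\mu_{n+j}^a=\int\mu_n^b\,d\mu_j^a(b)$, in which the integral is a finite sum, gives
$$e(a)\leq\int e\,d\mu_j^a\leq M-d_t^{-q}M/2 .$$
Since $q$ does not depend on $a$, this contradicts the definition of $M$.
\hfill $\square$


\section{Counting and distribution of periodic points} \label{section_periodic}

This section contains the proof of Theorem \ref{th_periodic}. We begin with the upper bound.

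\begin{proposition} \label{prop_upper}
The number $N(\Gamma_n)$ of isolated periodic points of period $n$, counted with multiplicity, is at most $d_t^n+o(d_t^n)$.
\end{proposition}

We need to know that the graphs become vertical. This is \cite[Lemma 5.2]{DNT}, of which we give a shorter proof.

\begin{lemma} \label{lemma_graphs}
For every continuous real $(k,k)$-form $\Phi$ on $X\times X$, we have
$$\lim_{n\to\infty}d_t^{-n}\int_{\Gamma_n}\Phi=\int_X\Big(\int_{\{x\}\times X}\Phi\Big)d\mu(x).$$
\end{lemma}

\proof
Write $\Phi=\varphi\,\omega_2^k+\Psi$, where $\varphi$ is a continuous function and $\Psi$ restricts to zero on each fiber $\{x\}\times X$. By Proposition \ref{prop_generic} and dominated convergence,
$$d_t^{-n}\int_{\Gamma_n}\varphi\,\omega_2^k=\int_X\langle\mu_n^y,\varphi(\cdot,y)\rangle\,\omega^k(y)\to\int_X\langle\mu,\varphi(\cdot,y)\rangle\,\omega^k(y),$$
which is the required limit.

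On a complex $k$-plane tangent to $X\times X$, the positive form $\omega_1\wedge\Omega^{k-1}$ vanishes only if the plane is tangent to a fiber $\{x\}\times X$, and then $\Psi$ vanishes too. The space of all tangent $k$-planes is compact. So for each $\eta>0$ there is $C_\eta$ such that $|\Psi|\leq\eta\,\Omega^k+C_\eta\,\omega_1\wedge\Omega^{k-1}$ on every such plane. By \eqref{eq_degrees}, $\limsup d_t^{-n}|\int_{\Gamma_n}\Psi|\leq\eta$, and $\eta$ is arbitrary.
\endproof

\noindent
{\bf End of the proof of Proposition \ref{prop_upper}.}
Let $\rho:X\times X\to[0,1]$ be continuous and zero near $\Delta$. Proposition \ref{prop_bezout} gives $N(\Gamma_n)\leq\int_{\Gamma_n}(A^k\Omega^k-\rho\,\alpha^k)$. By Lemma \ref{lemma_graphs},
$$\limsup_{n\to\infty}d_t^{-n}N(\Gamma_n)\leq\int_X\Big(A^k-\int_{\{x\}\times X}\rho\,\alpha^k\Big)d\mu(x).$$
Let $\rho$ increase to $1$ outside $\Delta$. By the equality case of Proposition \ref{prop_bezout}, the expression in parentheses decreases to $N(\{x\}\times X)=1$ for every $x$. So the right-hand side tends to $1$.
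\hfill $\square$

\medskip

For the lower bound, we must rule out that the missing branches on a small ball are precisely those which would return to it. This is the role of the last lemma.

\begin{lemma} \label{lemma_centers}
If $B$ is a ball with center $a\notin V_\infty$, then the measures $\sigma_n:=d_t^{-n}\sum_{g\in\Gc_n(B)}\delta_{g(a)}$ converge to $m(B)\mu$.
\end{lemma}

\proof
For $n\geq j$, every branch of order $n$ is an iterated lift of a branch of order $j$. Hence
$$\sigma_n\leq d_t^{-j}\sum_{h\in\Gc_j(B)}\mu_{n-j}^{h(a)} .$$
The points $h(a)$ are outside $V_\infty$, so by Proposition \ref{prop_generic} the right-hand side tends to $d_t^{-j}\#\Gc_j(B)\,\mu$ as $n\to\infty$. Letting $j\to\infty$, we see that any cluster value of $\sigma_n$ is at most $m(B)\mu$. Its mass is $m(B)$, so it equals $m(B)\mu$.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_periodic}.}
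By Proposition \ref{prop_upper}, the measures $d_t^{-n}\sum_{x\in Q_n}\delta_x$ have bounded mass, and any cluster value $\mu'$ has mass at most $1$. So it is enough to prove that $\mu'\geq(1-\epsilon)\mu$ for every $0<\epsilon<1$.

Let $a\in\supp(\mu)\setminus V_\infty$. By Proposition \ref{prop_branches}(i), there is a ball $B$ centered at $a$ with $m(B)\geq1-\epsilon$. Let $\varphi\geq0$ be a continuous function with compact support in ${1\over4}B$, and let $K$ be the closure of ${1\over4}B$.

For $n$ large, consider the good branches $g\in\Gc_n(B)$ with $g(a)\in\supp(\varphi)$. Since $\|Dg\|\leq\theta^{n/3}$ on $K$, each of them maps $K$ into itself and is a ${1\over2}$-contraction for the Euclidean metric. So it has a fixed point $x_g=\lim_{j\to\infty}g^j(a)$, at distance at most $\theta^{n/3}$ from $g(a)$. This point is fixed by $f^n$, its orbit avoids $I$, and $Df^n(x_g)=Dg(x_g)^{-1}$. Thus $x_g\in RP_n$. The relation $f^*\mu=d_t\mu$ gives $\mu(g(U))=d_t^{-n}\mu(U)$ for open sets $U\subset B$. So $g$ maps $B\cap\supp(\mu)$ into $\supp(\mu)$, and $x_g\in\supp(\mu)$. Hence $x_g\in Q_n$.

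The points $x_g$ are distinct, because distinct branches agree nowhere. Using the uniform continuity of $\varphi$, Proposition \ref{prop_branches}(ii) and Lemma \ref{lemma_centers}, we get
$$d_t^{-n}\sum_{x\in Q_n}\varphi(x)\geq\langle\sigma_n,\varphi\rangle-o(1)\geq(1-\epsilon)\langle\mu,\varphi\rangle-o(1).$$
Therefore $\mu'\geq(1-\epsilon)\mu$ on ${1\over4}B$. As $a$ varies, these open balls cover $\supp(\mu)\setminus V_\infty$, a set of full measure for $\mu$. So the inequality holds on $X$, and the theorem is proved.
\hfill $\square$


\end{document}
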